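\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Contact sets without convexity]{Contact sets of subsolutions to Hessian equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a viscosity solution to
$$\sigma_k(D^2u)\geq 1,\qquad 2\le k\le n,$$
not assumed to be convex. We show that the set where $u$ agrees with a supporting linear function has dimension less than $n-k/2$. For $k\geq 3$ this optimal bound holds for Hausdorff dimension. For $k=2$ it holds for topological dimension, which removes the convexity hypothesis from Mooney's strict $2$-convexity theorem. The optimal bound for the Hausdorff dimension when $k=2$ and $n\ge3$ is shown to be $n-1$.
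\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the size of the set on which a viscosity solution to
\begin{equation}\label{Ineq}
\sigma_k(D^2u)\geq 1
\end{equation}
can agree with a supporting linear function. Mooney \cite{M2} showed that this set has dimension at most $n-2$ if $k=2$ and $u$ is convex. We obtain the optimal bound with no convexity hypothesis, and for every $k\geq 2$:

\begin{thm}\label{Main}
Let $2\le k\le n$, let $u\in C(\Omega)$ be a viscosity solution to \eqref{Ineq} in an open set $\Omega\subset\R^n$, and let $L\le u$ be an affine function. Set $Z=\{u=L\}$.
\begin{enumerate}
\item[(i)] If $k\geq 3$ and $d$ is the largest integer strictly less than $n-k/2$, then
$$\cH^{d}(Z\cap B_r(x))\le C(n)\,r^{d}\quad\text{whenever }B_r(x)\subset\Omega.$$
\item[(ii)] If $k=2$, then $U\setminus Z$ is connected for every connected open set $U\subset\Omega$, and $Z$ has topological dimension at most $n-2$. Moreover,
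$$\cH^{n-1}(Z\cap B_r(x))\le C(n)\,r^{n-1}\quad\text{whenever }B_r(x)\subset\Omega.$$
\end{enumerate}
\end{thm}

\noindent The topological dimension of a convex set is its affine dimension, so (ii) contains the main theorem of \cite{M2}.

The bound $\dim Z<n-k/2$ cannot be lowered for any $n$ and $k$. For $k=2$ take $x_1^2+x_2^2$. For $k\geq3$ let $m=\lfloor k/2\rfloor+1$, and consider the Pogorelov-type function (see \cite{C})
$$u(x',x'',x''')=C|x'|^{2m/k}(1+|x''|^2),\qquad (x',x'',x''')\in\R^m\times\R^{k-m}\times\R^{n-k}.$$
Since $1<2m/k<2$, for $C$ large it is a convex viscosity solution to \eqref{Ineq} near the origin. It vanishes on a subspace of dimension $n-m=d$.

One might expect (i) to hold for $k=2$ as well. It does not, and the exponent $n-1$ in (ii) is optimal even for almost convex functions:

\begin{thm}\label{Example}
For every $n\geq3$ and $\eps>0$ there is a nonnegative viscosity solution $u\in C^1(B_1)$ to $\sigma_2(D^2u)\geq1$ such that $u+\eps|x|^2$ is convex and
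$$\cH^{n-1}(\{u=0\})>0.$$
\end{thm}

When $u$ is convex its contact sets are convex, and one only has to exclude flat discs. (By an \emph{$m$-disc} we mean an open ball in an $m$-dimensional affine subspace.) The main step toward Theorem \ref{Main} is to show that large contact sets contain flat discs even when $u$ is only $k$-convex:

\begin{thm}\label{Structure}
Let $2\le k\le n$, let $u\in C(\Omega)$ be nonnegative and $k$-convex, and let $d$ be an integer with $n-k+1\le d\le n-1$. If $Z=\{u=0\}$ contains no $(d+1)$-disc, then
$$\cH^d(Z\cap B_r(x))\le C(n)\,r^d\quad\text{whenever }B_r(x)\subset\Omega.$$
\end{thm}

\noindent In particular, if the Hausdorff dimension of such a zero set exceeds $n-k+1$, then it is an integer, and the set contains a disc of that dimension.

For the Monge-Amp\`ere equation ($k=n$), where convexity is automatic, the bound $\dim Z<n/2$ is due to Caffarelli \cite{C}; see also \cite{M1}. The arguments in \cite{M1} and \cite{M2} compare $u$ with paraboloids on convex sublevel sets. That method is available for convex functions for every $k$, and Hu \cite{H} used it to estimate the contact strata and singular sets of convex solutions. What is new in Theorem \ref{Main} is the non-convex case. There the closest earlier result we know is Mooney's theorem \cite{M3} that a Lipschitz solution to $\sigma_2(D^2u)\ge1$ cannot touch a harmonic function from below on a smooth minimal hypersurface. Minimum sets of strictly subharmonic and plurisubharmonic functions were studied by Dinew and Dinew \cite{DD}. Their fractal examples show that for $k=1$, which we do not treat, the Hausdorff dimension can exceed $n-1$.

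\begin{rem}
In \cite{M2} strict $2$-convexity was used to prove that convex solutions to the equation $\sigma_2(D^2u)=1$ are smooth. Smoothness is now known without convexity, by work of Shankar-Yuan \cite{SY} for $n=4$ and Li-Wu \cite{LW} for all $n$. Contact sets of solutions to that equation thus lie locally in submanifolds of codimension two. Theorem \ref{Example} shows that the inequality behaves differently.
\end{rem}

Section \ref{Preliminaries} collects background on $k$-convexity and minimizing currents. In Section \ref{ProofMain} we deduce Theorem \ref{Main} from Theorem \ref{Structure}, and in Section \ref{ProofExample} we construct the example. Section \ref{ProofStructure}, which relies only on Section \ref{Preliminaries}, contains the proof of Theorem \ref{Structure}.

\section{Preliminaries}\label{Preliminaries}
Throughout, $2\le k\le n$, and $c,C$ denote positive constants that depend only on $n$ unless we say otherwise.

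We begin with standard facts about the open convex cone
$$\Gamma_k=\{A\in Sym_{n\times n}:\ \sigma_l(A)>0\text{ for }1\le l\le k\};$$
see e.g. \cite{W1}. It is preserved by adding nonnegative matrices, and $\sigma_k^{1/k}$ is concave on it. Let $A\in\Gamma_k$ and $0\le l\le k-1$. The Newton tensor $T_l(A)=D\sigma_{l+1}(A)$ is positive definite, has trace $(n-l)\sigma_l(A)$, and satisfies
\begin{equation}\label{Newton}
T_l(A)(e,e)=\sigma_l(A|_{e^\perp})\quad\text{for }|e|=1.
\end{equation}
Here $A|_P$ is the restriction of the quadratic form $A$ to the subspace $P$. Consequently,
\begin{equation}\label{Restrict}
A|_P\in\Gamma_{k-j}\quad\text{if }P\text{ has codimension }j\le k-1,
\end{equation}
and in particular $\tr(A|_P)>0$. The quotient $\sigma_{l+1}(A)/\sigma_l(A)$ does not decrease when a nonnegative matrix is added to $A$. By the Newton-Maclaurin inequalities it is nonincreasing in $l$, and $\sigma_{l+1}^{1/(l+1)}\geq c\,\sigma_k^{1/k}$. Finally, $|A|\le\tr A$ for $A\in\overline{\Gamma_2}$.

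Let $\|\wedge^jA\|$ denote the largest absolute value of a product of $j$ eigenvalues of $A$, and let $\tau_j(A)$ be the minimum of $\tr(A|_P)$ over subspaces $P$ of codimension $j$. Note that $\tau_j$ is concave.

\begin{lem}\label{Algebra}
Let $A\in\Gamma_k$ and $1\le j\le k-1$. Then:
\begin{enumerate}
\item[(a)] $\|\wedge^jA\|\le C\sigma_j(A)$.
\item[(b)] If $2j\le k$ and $\sigma_k(A)\geq1$, then $\sigma_j(A)\,\tau_j(A)^j\geq c$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues. By \eqref{Restrict} we have $\lambda_{j+1}+\dots+\lambda_n>0$, so $|\lambda_a|\le n\lambda_{j+1}$ for $a>j$, and $\|\wedge^jA\|\le C\lambda_1\cdots\lambda_j$. With $\lambda'=(\lambda_2,\dots,\lambda_n)$, \eqref{Restrict} also gives
$$\sigma_j(\lambda)=\lambda_1\sigma_{j-1}(\lambda')+\sigma_j(\lambda')\geq\lambda_1\sigma_{j-1}(\lambda').$$
By induction, $\sigma_j(\lambda)\geq\lambda_1\cdots\lambda_j$.

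(b) Let $P$ have codimension $j$ and let $\Pi$ be the projection onto $P^\perp$. Then
$$\frac{\sigma_{j+1}}{\sigma_j}(A)\le\lim_{s\to\infty}\frac{\sigma_{j+1}}{\sigma_j}(A+s\Pi)=\tr(A|_P).$$
Hence $c\le\sigma_{2j}\le\sigma_j(\sigma_{j+1}/\sigma_j)^j\le\sigma_j\tau_j^j$.
\end{proof}

We turn to viscosity solutions. A continuous function $u$ is \emph{$k$-convex} if $D^2\varphi(x_0)\in\overline{\Gamma_k}$ whenever a $C^2$ function $\varphi$ touches $u$ locally from above at $x_0$. It is a \emph{viscosity solution} to \eqref{Ineq} if in addition $\sigma_k(D^2\varphi(x_0))\geq1$ for all such $\varphi$. By adding multiples of $|x-x_0|^2$ to $\varphi$, one sees that it is equivalent to test \eqref{Ineq} only with $k$-convex $\varphi$, as in \cite{M2}. Both classes are closed under maxima and locally uniform limits.

We write $u_\eps=u*\phi_\eps$, where $\phi_\eps$ is a standard radial mollifier supported in $B_\eps$. If $u$ is $k$-convex, then $u_\eps\geq u$ and $D^2u_\eps\in\overline{\Gamma_k}$. If $u$ solves \eqref{Ineq}, then so does $u_\eps$. Indeed, by concavity each of these conditions is a family of linear inequalities $\tr(BD^2u)\geq b$ with constant coefficients $B>0$, for which the viscosity and distributional notions agree. We also need the local bound of Trudinger and Wang \cite[Theorem 3.1]{TW}: if $w$ is smooth and $k$-convex in a bounded domain $\Omega$, then
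\begin{equation}\label{Mass}
\int_{\Omega'}\sigma_j(D^2w)\le C(\Omega',\Omega)\,\|w\|_{L^\infty(\Omega)}^j\quad\text{for }\Omega'\subset\subset\Omega,\ 1\le j\le k.
\end{equation}

Lastly, we use the basic theory of integral currents, as presented in \cite{S}: the compactness theorem, the isoperimetric inequality, the existence of compactly supported mass minimizers with a given boundary, and the monotonicity formula and compactness theorem for minimizers. We also use Almgren's regularity theorem \cite{Alm}:

\begin{thm}\label{Almgren}
Let $R$ be a mass minimizing integral $q$-current in an open subset of Euclidean space. Then $\spt R\setminus\spt\partial R$ is a smooth embedded minimal $q$-dimensional submanifold outside a relatively closed set of Hausdorff dimension at most $q-2$.
\end{thm}

Minimizers are related to $k$-convexity by a well-known maximum principle (compare \cite{HL}).

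\begin{lem}\label{MaxPrinc}
Let $R\ne0$ be a compactly supported minimizing integral current of codimension at most $k-1$, and let $u$ be $k$-convex near $\spt R$. Then $\max_{\spt R}u=\max_{\spt\partial R}u$.
\end{lem}

\begin{proof}
It suffices to treat $w=u_\eps+\eps|x|^2$. Let $t>\max_{\spt\partial R}w$, and let $f$ be smooth and nondecreasing, zero on $(-\infty,t]$ and positive on $(t,\infty)$. By \eqref{Restrict}, the tangential divergence of $f(w)Dw$ along $R$ is positive in $\{w>t\}$, and it vanishes elsewhere. Its integral is zero by stationarity, so $R$ has no mass in $\{w>t\}$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofMain}
We first rule out smooth minimal submanifolds of low codimension. For $k=2$ and Lipschitz $u$ the following statement is a consequence of \cite{M3}, where the distance to a minimal hypersurface is also used to build barriers.

\begin{prop}\label{NoMinimal}
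Let $u\geq0$ be a viscosity solution to \eqref{Ineq}, and let $1\le j\le k/2$. Then $\{u=0\}$ contains no nonempty smooth embedded minimal submanifold of codimension $j$.
\end{prop}

\begin{proof}
Suppose that $M$ is such a submanifold. Fix $\eta\in C_c^\infty(M)$ with $\eta\geq0$ and $\int_M\eta=1$. In this proof constants may depend on $u$, $M$ and $\eta$.

\emph{Step 1: linear growth.} Choose $\rho>0$ so small that, for all $x_0\in\spt\eta$, the ball $B_\rho(x_0)$ lies in a fixed tubular neighborhood of a piece of $M$, on which $u$ is bounded. The function $\delta=\dist(\cdot,M)$ is smooth in $B_\rho(x_0)\setminus M$. At a point of this set, let $P$ be spanned by $D\delta$ and the tangent space to $M$ at the nearest point. If $\kappa_a$ are the principal curvatures of $M$ in the direction $D\delta$, then
$$\tr(D^2\delta|_P)=-\sum_a\frac{\kappa_a}{1-\delta\kappa_a}\le-\sum_a\kappa_a=0.$$
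Since $\delta\le\rho$, the function
$$b=\Lambda\left(|x-x_0|^2+2n(2\rho\delta-\delta^2)\right)$$
satisfies $\tr(D^2b|_P)\le-2n\Lambda<0$. As $P$ has codimension $j-1$, \eqref{Restrict} shows that $u-b$ has no local maximum in $B_\rho(x_0)\setminus M$. For $\Lambda$ large, independent of $x_0$, we have $u\le b$ on $M$ and on $\partial B_\rho(x_0)$. Thus $u\le b\le C|x-x_0|$ in $B_\rho(x_0)$, and $0\le u_r\le Cr$ on $\spt\eta$ for $r$ small. By minimality $\tr(D^2u_r|_{TM})=\Delta_Mu_r$, so
\begin{equation}\label{SmallTrace}
\int_M\eta\,\tau_j(D^2u_r)\le\int_M\eta\,\Delta_Mu_r=\int_Mu_r\,\Delta_M\eta\le Cr.
\end{equation}

\emph{Step 2: concentration of $\sigma_j$.} Since $|D^2u_\eps|\le\Delta u_\eps$, the distributional Hessian of $u$ is a Radon measure. Hence $D^2u_\eps$ converges almost everywhere to the density $H$ of its absolutely continuous part. Almost everywhere we have $H\in\Gamma_k$ and $\sigma_k(H)\geq1$. By \eqref{Mass} and Fatou's lemma, $\sigma_j(H)\in L^1_{loc}$. Concavity gives $\tau_j(D^2u_\eps*\phi_r)\geq\tau_j(D^2u_\eps)*\phi_r$, and using Fatou's lemma again we get
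$$\tau_j(D^2u_r)\geq\tau_j(H)*\phi_r.$$
Let $g_r(x)=\int_M\phi_r(x-y)\eta(y)\,d\cH^{n-j}(y)$. This is a probability density, bounded by $Cr^{-j}$ and vanishing outside the $r$-neighborhood $U_r$ of $\spt\eta$. By \eqref{SmallTrace}, $\int g_r\tau_j(H)\le Cr$. Lemma \ref{Algebra}(b) and H\"older's inequality now give
$$c\le\left(\int g_r\,\sigma_j(H)\right)\left(\int g_r\,\tau_j(H)\right)^j\le C\int_{U_r}\sigma_j(H).$$
The right side tends to zero with $r$ because $|U_r|\to0$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}:}]
We may assume that $L=0$. If $k\geq3$, let $j=\lfloor k/2\rfloor$. Then $j\le k-2$, so $d=n-j-1\geq n-k+1$. By Proposition \ref{NoMinimal} the set $Z$ contains no $(d+1)$-disc, and Theorem \ref{Structure} gives (i).

Now let $k=2$. By \eqref{Ineq} the set $Z$ has empty interior, so the measure bound in (ii) is the case $d=n-1$ of Theorem \ref{Structure}.

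Suppose that $U\subset\Omega$ is open and connected, and that $U\setminus Z$ is the union of disjoint nonempty open sets $U_1$ and $U_2$. Their closures cover $U$, hence meet in $U$. We can thus find a ball $B\subset\subset U$ with antipodal boundary points $x_1\in U_1$ and $x_2\in U_2$. For $0<t<\min\{u(x_1),u(x_2)\}$, the set $\partial B\cap U_1\cap\{u\geq t\}$ is compact. Choose a relatively open set $F_t\subset\partial B$ with smooth boundary that contains it and has closure in $U_1$. Then $u<t$ on $\partial F_t$. Let $R_t$ be a minimizing $(n-1)$-current with the same boundary as $F_t$. Its mass is at most $\cH^{n-1}(\partial B)$. Lemma \ref{MaxPrinc}, applied first to linear functions and then to $u$, gives
$$\spt R_t\subset\overline B\cap\{u\le t\}.$$

We claim that $\spt R_t$ meets the segment $[x_1,x_2]$. The cycle $R_t-F_t$ is the boundary of an $n$-current given by a compactly supported integer-valued function. If the claim were false, then along the line through $x_1$ and $x_2$ this function would be locally constant except for a single jump at $x_1$, which is impossible.

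Along a sequence $t\to0$, points of $\spt R_t\cap[x_1,x_2]$ converge to a point $x_*\in Z$. Since $x_1,x_2\notin Z$, we have $x_*\in B$. Along a further subsequence, $R_t$ converges in $B$ to a minimizing current without boundary in $B$. Its support lies in $Z$, and contains $x_*$ by the monotonicity formula. By Theorem \ref{Almgren}, $Z$ contains a smooth piece of minimal hypersurface. This contradicts Proposition \ref{NoMinimal}.

Thus $U\setminus Z$ is connected and dense in $U$ for every connected open $U\subset\Omega$, and the same is then true with $Z$ replaced by any of its compact subsets. A classical theorem of Frankl and Alexandroff (\cite{F}, \cite{Ale}) says that a compact subset of $\R^n$ that has empty interior and does not locally separate $\R^n$ has topological dimension at most $n-2$. Since $Z$ is a countable union of compact sets, the sum theorem for dimension completes the proof.
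\end{proof}

\section{Proof of Theorem \ref{Example}}\label{ProofExample}
The example vanishes on a planar Cantor set of positive area. For $l\geq0$ let
$$r_l=2^{-l},\qquad\gamma_l=\frac{r_l}{(l+10)^2},\qquad\cG_l=\{y\in\R^2:\ y_1\in r_l\mathbb Z\text{ or }y_2\in r_l\mathbb Z\},$$
and define
$$K=\{y\in[0,1]^2:\ \dist(y,\cG_l)\geq\gamma_l\text{ for all }l\},\qquad N_l=\{\dist(\cdot,\cG_l)\le\gamma_l/4\}.$$
The area of $K$ is at least $1-\sum_l4\gamma_l/r_l>1/2$.

We start with a subharmonic function that vanishes on $K$, and whose Laplacian does not decay too quickly near $K$. As in \cite{DD}, it is built from powers of Green-type functions.

\begin{lem}\label{Planar}
There is a nonnegative subharmonic function $\varphi\in C^2(\overline{B_2})$, where $B_2\subset\R^2$, such that $\varphi=0$ on $K$ and
$$\Delta\varphi\geq e^{-C(l+1)^3}\quad\text{on }N_l\cap B_2,\quad\text{for all }l\ge0.$$
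\end{lem}

\begin{proof}
The set $O_l=\{y\in(0,1)^2:\dist(y,\cG_i)>\gamma_i/2\text{ for }i\le l\}$ is a finite union of rectangles with disjoint closures. Let $G_l\in C(\overline{B_{10}})$ equal $0$ on $\overline{O_l}$ and $1$ on $\partial B_{10}$, and be harmonic in between. It is subharmonic, and comparison with $\log(|y|/2)/\log5$ gives $G_l\geq c$ on $\partial B_4$.

Given $y\in N_l\cap B_2$, move to a nearest point of $\cG_l$. Then, for $i=l,\dots,1$, move along $\cG_i$ a distance at most $r_i$ to reach $\cG_{i-1}$. Finally, move along a line of $\cG_0$ to $\partial B_4$. For $i\le l$, the function $G_l$ is nonnegative and harmonic in the disc of radius $\gamma_i/2$ about any point of $\cG_i\cap\overline{B_4}$. The path thus yields a Harnack chain of length at most $C\sum_{i\le l}r_i/\gamma_i\le C(l+1)^3$. Hence
$$G_l\geq\delta_l:=e^{-C(l+1)^3}\quad\text{on }N_l\cap B_2.$$
Let $w_l=G_l*\phi_{\gamma_l/2}+\delta_l(|y|^2-4)/8$. Then $w_l<0$ on $K$, $w_l\geq\delta_l/2$ on $N_l\cap B_2$, and $\Delta w_l\geq\delta_l/2$. The function $(w_l)_+^3$ is therefore subharmonic, vanishes on $K$, and has Laplacian at least $3\delta_l^3/8$ on $N_l\cap B_2$. Its $C^2$ norm in $\overline{B_2}$ is at most $C\gamma_l^{-2}$. We take $\varphi=\sum_l\gamma_l^3(w_l)_+^3$.
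\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Example}:}]
Adding dummy variables does not change $\sigma_1$ or $\sigma_2$, so we take $n=3$ and write $x=(y,t)\in\R^2\times\R$. We may assume that $\eps\le1$.

Let $Q_l$ be the mollification at scale $\gamma_l/4$ of the $r_l$-periodic function on $\R$ that equals $(z-r_l/2)^2/r_l$ on $[0,r_l]$. Then $q_l(y)=Q_l(y_1)+Q_l(y_2)$ satisfies
$$0\le q_l\le r_l,\qquad|Dq_l|\le2,\qquad|D^2q_l|\le C/\gamma_l,\qquad\Delta q_l=4/r_l\text{ outside }N_l.$$
Fix $\beta\in C_c^\infty(-1,1)$ with $\beta\geq0$ and $\sum_{l\in\mathbb Z}\beta(\cdot-l)=1$. For $y\in B_2$ and $0<|t|<t_0$, where $t_0$ is a small absolute constant, set
$$s=-\log|t|,\qquad\rho=2^{-s^{1/4}},\qquad\beta_l=\beta(s^{1/4}-l),$$
and
$$b(y,s)=\sum_l\beta_l\,q_l(y),\qquad v(y,t)=\varphi(y)+|t|\,b(y,s).$$
At most two of the $\beta_l$ are nonzero at any point. For these indices $l$ is large, and
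\begin{equation}\label{Scales}
r_l/2\le\rho\le2r_l,\qquad|t|\le e^{-(l-1)^4}.
\end{equation}
Since $v_t=\operatorname{sign}(t)(b-b_s)$ and $v_{tt}=(b_{ss}-b_s)/|t|$, we have
\begin{equation}\label{vBounds}
|v_t|\le C\rho,\qquad|v_{tt}|\le C\rho/|t|,\qquad|D_yv_t|+|D_y^2v|\le C.
\end{equation}
If $\beta_l\neq0$, then $\Delta\varphi+|t|\Delta q_l\geq4|t|/r_l$. This is clear outside $N_l$. On $N_l$ the left side is at least $e^{-C(l+1)^3}-C|t|/\gamma_l$, and the inequality follows from \eqref{Scales} if $t_0$ is small. Multiplying by $\beta_l$ and summing, we obtain
\begin{equation}\label{vLaplace}
\Delta_yv\geq2|t|/\rho.
\end{equation}

The function $\rho/|t|$ is integrable near $t=0$, because $\int^\infty2^{-s^{1/4}}ds<\infty$. Let $h$ be the even, convex, $C^1$ function with $h(0)=0$ and $h''=\rho/|t|$, and set
$$u=\eps v+\Lambda h(t),\qquad u(y,0)=\eps\varphi(y).$$
Then $u$ is nonnegative and $C^1$ in $B_2\times(-t_0,t_0)$, and it vanishes on $K\times\{0\}$. For $\Lambda$ large and $t\neq0$, \eqref{vBounds} and \eqref{vLaplace} give $u_{tt}>0$, $\Delta_yu>0$ and
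$$\sigma_2(D^2u)=u_{tt}\,\Delta_yu-|D_yu_t|^2+\det D_y^2u\geq2\eps(\Lambda-C)-C\geq1.$$
For $a>0$, no $C^2$ function touches $u+a|t|$ from above on $\{t=0\}$, so $u+a|t|$ is a viscosity solution to $\sigma_2\geq1$. Letting $a\to0$, we see that $u$ is one as well.

By \eqref{vBounds} and $u_{tt}>0$ we have $D^2u\geq-C\eps I$ for $t\neq0$. As $u$ is $C^1$, it follows that $u+C\eps|x|^2$ is convex. To finish, replace $\eps$ by $\eps/C$, and rescale quadratically about $(y_0,0)$, where $y_0$ is a density point of $K$.
\end{proof}

\section{Proof of Theorem \ref{Structure}}\label{ProofStructure}
We approximate $Z$ from outside by smooth sublevel sets and study their curvature integrals. If an integral that scales like a volume of dimension $q>d$ stays away from zero, we find a $(q-1)$-cycle in $Z$, and from it a $q$-disc. If all these integrals tend to zero, a covering argument bounds $\cH^d(Z)$.

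Call a compact set $E$ \emph{admissible} if $E=\{w\le0\}$, where $w\in C^\infty(\R^n)$, $D^2w\in\Gamma_k$, and $0$ is a regular value of $w$. Where $Dw\neq0$, the level sets of $w$ have normal $\nu=Dw/|Dw|$ and second fundamental form $\II=|Dw|^{-1}D^2w|_{\nu^\perp}\in\Gamma_{k-1}$. We define the nonnegative measures
$$\mu_0(E,U)=|E\cap U|,\qquad\mu_i(E,U)=\int_{\partial E\cap U}\sigma_{i-1}(\II)\,d\cH^{n-1}\quad(1\le i\le k-1),$$
and write $\mu_i(E)=\mu_i(E,\R^n)$. Under dilations $\mu_i$ is homogeneous of degree $n-i$.

The upper bound comes from the divergence structure of the curvatures of a graph, which goes back to Reilly \cite{R}.

\begin{lem}\label{Upper}
Let $E=\{w\le0\}\subset B_2$ be admissible, and assume that near $\partial B_2$ the function $w$ is radial with positive radial derivative. Then $\mu_i(E)\le C$ for $0\le i\le k-1$.
\end{lem}

\begin{proof}
The case $i=0$ is clear. Let $i\geq1$, $J=(\eps^2+|Dw|^2)^{1/2}$ and $X=Dw/J$. Then $DX=J^{-1}(I-X\otimes X)D^2w$. In a frame containing $\nu$ we find that the sum of its principal $i\times i$ minors is
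$$\sigma_i(DX)=J^{-i}\left[(1-|X|^2)\,\sigma_i(D^2w)+|X|^2\sigma_i(D^2w|_{\nu^\perp})\right]\geq0,$$
where the last term is absent if $Dw=0$. On the other hand, $i\,\sigma_i(DX)=\operatorname{div}Y$ with
$$Y^a=\frac1{(i-1)!}\,\delta^{a\,a_2\dots a_i}_{b\,b_2\dots b_i}\,X^b\,\partial_{a_2}X^{b_2}\cdots\partial_{a_i}X^{b_i},$$
and $Y\cdot\nu=|X|^i\sigma_{i-1}(\II)$. Integrating over $B_2\setminus E$ and letting $\eps\to0$ gives $\mu_i(E)\le\mu_i(\overline{B_2})$.
\end{proof}

The next lemma detects $\mu_i(E)$ by a cycle in $\partial E$. Inequality \eqref{AF} is due to Chang and Wang \cite{CW}, who proved it by optimal transport. We need the cycle itself, and we obtain it by integral geometry.

\begin{lem}\label{Cycle}
Let $E\neq\emptyset$ be admissible, $0\le i\le k-2$ and $q=n-i$. There are a closed oriented $(q-1)$-dimensional submanifold $S\subset\partial E$ and orthonormal linear functions $y_1,\dots,y_q$ such that
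\begin{equation}\label{CycleBounds}
\cH^{q-1}(S)\le C\mu_{i+1}(E),\qquad\int_Sy_1\,dy_2\wedge\dots\wedge dy_q\geq c\,\mu_i(E).
\end{equation}
In particular,
\begin{equation}\label{AF}
\mu_i(E)^{\frac{q-1}{q}}\le C\mu_{i+1}(E).
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{AF} follows from \eqref{CycleBounds} and Stokes' theorem, since $S$ bounds a current of mass at most $C\,\cH^{q-1}(S)^{q/(q-1)}$. If $i=0$ we take $S=\partial E$.

Let $i\geq1$. Let $W$ be a uniformly distributed $i$-dimensional subspace of $\R^n$, with orthogonal projection $\Pi_W$, and set
$$F=\Pi_W\nu:\partial E\to W,\qquad S_W=\{F=0\}.$$
By parametric transversality, $0$ is almost surely a regular value of $F$. In that case $S_W$ is a closed (possibly empty) submanifold of dimension $q-1$, oriented as a preimage once $W$ is oriented. At each point of $\partial E$ we have
\begin{equation}\label{SmallBall}
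\mathbb P(|F|<\eps)\le C\eps^i.
\end{equation}
The Jacobian of $F$ is at most $\|\wedge^i\II\|\le C\sigma_i(\II)$, by Lemma \ref{Algebra}(a) applied to $\II\in\Gamma_{k-1}$. The coarea formula and Fatou's lemma thus give
\begin{equation}\label{MeanMass}
\mathbb E\,\cH^{q-1}(S_W)\le C\liminf_{\eps\to0}\ \eps^{-i}\,\mathbb E\int_{\{|F|<\eps\}}\sigma_i(\II)\le C\mu_{i+1}(E).
\end{equation}

Choose orthonormal coordinates $y_1,\dots,y_q$ on $W^\perp$ so that $W\oplus W^\perp$ is positively oriented, and let $\omega=y_1\,dy_2\wedge\dots\wedge dy_q$. Let $\theta$ be the pullback under $F/|F|$ of the normalized volume form on the unit sphere of $W$. (For $i=1$, $\theta=\frac12\operatorname{sign}F$.) It is a closed form on $\partial E\setminus S_W$. Applying Stokes' theorem on $\{|F|\geq\eps\}$ and letting $\eps\to0$, we get
$$f(W):=\int_{\partial E\setminus S_W}\theta\wedge d\omega=\pm\int_{S_W}\omega.$$
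To compute $f$, at a point of $\partial E\setminus S_W$ choose an orthonormal basis $e_1,\dots,e_{i-1}$ of $W\cap\nu^\perp$ such that $(F/|F|,e)$ is positively oriented in $W$. Complete it to a positively oriented orthonormal basis $(\nu,e,\xi_1,\dots,\xi_q)$ of $\R^n$. The form $d\omega$ annihilates each $e_a$, and
$$d\omega(\xi)=\det(F/|F|,e,\xi)=|F|,\qquad\theta(e)=\frac{\det(\II|_{W\cap\nu^\perp})}{|\mathbb S^{i-1}|\,|F|^{i-1}}.$$
Therefore
\begin{equation}\label{fFormula}
f(W)=\frac1{|\mathbb S^{i-1}|}\int_{\partial E}|F|^{2-i}\det(\II|_{W\cap\nu^\perp})\,d\cH^{n-1}.
\end{equation}
For $i=1$ this formula is immediate, with the empty determinant equal to $1$.

At a fixed point of $\partial E$, invariance under rotations fixing $\nu$ shows that $W\cap\nu^\perp$ is uniformly distributed in $\nu^\perp$ and independent of $|F|$. The determinant in \eqref{fFormula} thus has mean $\binom{n-1}{i-1}^{-1}\sigma_{i-1}(\II)$. By Lemma \ref{Algebra}(a), its absolute value is at most $C\sigma_{i-1}(\II)$. For $p=n/(n-1)$ we have $p(i-2)<i$, so $|F|^{2-i}$ has a finite $p$-th moment by \eqref{SmallBall}. Fubini's theorem and Minkowski's inequality yield
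$$\mathbb Ef\geq c\,\mu_i(E),\qquad(\mathbb E|f|^p)^{1/p}\le C\mu_i(E).$$
By H\"older's inequality,
$$\tfrac12\mathbb Ef\le(\mathbb E|f|^p)^{1/p}\ \mathbb P\left(f\geq\tfrac12\mathbb Ef\right)^{1-1/p},$$
so $f\geq c\,\mu_i(E)$ with probability at least $c$. By \eqref{MeanMass} and Markov's inequality, some $W$ in this event also satisfies $\cH^{q-1}(S_W)\le C\mu_{i+1}(E)$. We take $S=\pm S_W$.
\end{proof}

We now localize \eqref{AF}. The result is close in spirit to the Michael-Simon inequalities of Y. Wang \cite{W2}, but it involves only ambient balls.

\begin{lem}\label{Local}
Let $E$ be admissible and $0\le i\le k-2$. Then
$$\mu_i(E,B_1)^{\frac{n-i-1}{n-i}}\le C\sum_{l=0}^{i+1}\mu_l(E,B_5).$$
\end{lem}

\begin{proof}
Write $E=\{w\le0\}$ and let $v=e^{\Lambda w}$ with $\Lambda$ large, so that $D^2v\in\Gamma_k$. For $a\in B_1$ and $s\in(3,4)$ set
$$\psi=v+\tfrac12|x-a|^2,\qquad E_{a,s}=\{\psi\le s\}\subset B_4\cap\{v<4\}.$$
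For each $a$, the set $E_{a,s}$ is admissible for almost every $s$. In $B_1$ it is defined by the function $w-\Lambda^{-1}\log(s-|x-a|^2/2)$, which tends to $w$ in $C^2(\overline{B_1})$ as $\Lambda\to\infty$, uniformly in $(a,s)$. Hence $\mu_i(E_{a,s})\geq\mu_i(E,B_1)-o(1)$ uniformly. By \eqref{AF} it is enough to show that
\begin{equation}\label{Goal}
\limsup_{\Lambda\to\infty}\int_{B_1}\int_3^4\mu_{i+1}(E_{a,s})\,ds\,da\le C\sum_{l=0}^{i+1}\mu_l(E,B_5).
\end{equation}

By \eqref{Newton} and the coarea formula,
$$\int_3^4\mu_{i+1}(E_{a,s})\,ds=\int_{\{3<\psi<4,\ D\psi\ne0\}}\frac{T_i(D^2v+I)(D\psi,D\psi)}{|D\psi|^{i+1}}\,dx.$$
By \eqref{Newton}, $T_i(D^2v+I)$ is a linear combination, with positive dimensional coefficients, of the matrices $T_l(D^2v)$ with $l\le i$. These are positive definite, so for $x\in B_4$,
$$T_l(D^2v)(D\psi,D\psi)\le2T_l(D^2v)(Dv,Dv)+C\sigma_l(D^2v).$$
Since $i+1<n$, we also have $\int_{B_1}|Dv+x-a|^{-i-1}da\le C(1+|Dv|)^{-i-1}$. The double integral in \eqref{Goal} is therefore at most $C\int_{B_4\cap\{v<4\}}G\,dx$, where
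$$G=(1+|Dv|)^{-i-1}\sum_{l=0}^i\left[T_l(D^2v)(Dv,Dv)+\sigma_l(D^2v)\right].$$

Let $\Sigma=\sum_{l=0}^i\sigma_l(\II)\geq1$, where $\II$ refers to the level sets of $w$. For $\delta>0$ small, the flow of $Dw/|Dw|^2$ parametrizes a neighborhood of $\partial E$ containing $B_4\cap\{|w|<\delta\}$ by $\partial E\times(-\delta,\delta)$, with second coordinate $t=w$. Fix $\delta$, independent of $\Lambda$, so that the flow lines have length less than $1$, and so that $|Dw|$, $\Sigma$ and the area element of the level sets vary by at most a factor of $2$ along each of them. In this neighborhood put $z=|Dv|=\Lambda e^{\Lambda t}|Dw|$. Then
\begin{align*}
T_l(D^2v)(Dv,Dv)&=z^{l+2}\sigma_l(\II),\\
\sigma_l(D^2v)&=z^l\left[|Dw|^{-l}\sigma_l(D^2w)+\Lambda|Dw|\,\sigma_{l-1}(\II)\right]\qquad(l\geq1).
\end{align*}
For $\Lambda$ large the first term in brackets is smaller than the second. Hence
\begin{equation}\label{GBound}
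G\le1+\Sigma\,|Dw|\left(\Lambda e^{\Lambda t}+\frac{2\Lambda z}{(1+z)^2}\right).
\end{equation}
Observe that
$$\int_{\{e^{\Lambda t}<4\}}\Lambda e^{\Lambda t}\,dt=4,\qquad\int_\R\frac{\Lambda be^{\Lambda t}}{(1+be^{\Lambda t})^2}\,dt=1\quad\text{for every }b>0.$$
Using the coarea formula and integrating along the flow lines, we see that the second term in \eqref{GBound} contributes at most $C\int_{\partial E\cap B_5}\Sigma$ to the integral of $G$. On $B_4\cap\{w\le-\delta\}$ we have $G\to1$ uniformly, and $|B_4\cap\{v<4\}|\to|E\cap B_4|$. This proves \eqref{Goal}.
\end{proof}

The last lemma turns a cycle into a flat disc. A minimizing filling of the cycle might be contained in the support of its own boundary, where interior regularity says nothing. We avoid this by adding a variable, in a way reminiscent of Ilmanen's elliptic regularization \cite{I}.

\begin{lem}\label{Disc}
Let $u\geq0$ be $k$-convex on $\R^n$, with compact zero set $Z$, and let $n-k+2\le q\le n$. If $Z$ contains the support of a nonzero integral $(q-1)$-cycle $S$, then $Z$ contains a $q$-disc.
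\end{lem}

\begin{proof}
\emph{Step 1: $Z$ contains a smooth $q$-dimensional submanifold.} Use coordinates $(s,x)\in\R\times\R^n$. For $h>0$, let $R$ be a minimizing $q$-current with
$$\partial R=\{h\}\times S-\{0\}\times S.$$
Comparison with $[0,h]\times S$ shows that its mass satisfies $\mathbf M(R)\le h\,\mathbf M(S)$. Its codimension is $n+1-q\le k-1$, and the functions $u(x)$ and $\pm s$ are $k$-convex on $\R^{n+1}$. By Lemma \ref{MaxPrinc},
$$\spt R\subset[0,h]\times Z.$$
Fix a smooth compactly supported form $\omega$ with $S(\omega)=1$. If $\spt R$ misses the slab $\{0<s<h\}$, then the part of $R$ in $\{s=h\}$ has boundary $\{h\}\times S$, whence $1\le h\,\mathbf M(S)\|d\omega\|_{L^\infty}$. Fixing $h$ small, we conclude that $R$ has positive mass in the slab.

The tangent planes of $R$ cannot contain $\partial_s$ almost everywhere in the slab. Otherwise, for every $\zeta\in C_c^\infty(0,h)$ the field $\zeta(s)(0,x)$ would have tangential divergence $(q-1)\zeta(s)$. Since $q\ge2$, stationarity would force the mass in the slab to vanish. By Theorem \ref{Almgren} there is thus a regular point of $R$ whose tangent plane does not contain $\partial_s$. Near this point, the projection to $\R^n$ embeds $\spt R$ into $Z$.

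\emph{Step 2: flatness.} Let $M$ be a nonempty smooth embedded submanifold of $\R^n$ contained in $Z$, of the largest possible dimension $m$. Then $m\geq q$, and if $m=n$ we are done. Otherwise it suffices to show that the second fundamental form of $M$ vanishes identically.

Suppose not. After a rigid motion, $M$ is locally the graph of a map $g$ from a neighborhood of $0\in\R^m$ to $\R^{n-m}$, with $g(0)=0$, $Dg(0)=0$ and $D^2g(0)\neq0$. There are $m\times m$ matrices $Q$, arbitrarily close to the identity, such that
$$F(y)=(Qy,g(Qy))\quad\text{satisfies}\quad\Delta F(0)\neq0.$$
Let $F^\rho$ be the harmonic extension of $F|_{\partial B_\rho}$ to $B_\rho\subset\R^m$. By rescaling and Schauder estimates, $\sup_{B_\rho}|DF^\rho-DF(0)|\to0$ as $\rho\to0$. We may therefore assume that at each point of $B_\rho$ the image $P$ of $DF^\rho$ has dimension $m$, and that $B=DF^\rho(DF^\rho)^T|_P$ satisfies $|B-I|\le1$.

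As $P$ has codimension at most $k-2$, \eqref{Restrict} gives $A:=D^2u_\eps(F^\rho)|_P\in\overline{\Gamma_2}$. Hence
$$\Delta(u_\eps\circ F^\rho)=\tr(AB)\geq\tr A-|A|\geq0.$$
Applying the maximum principle and letting $\eps\to0$, we find that $F^\rho(B_\rho)\subset Z$ for all small $\rho$.

The map $(y,\rho)\mapsto F^\rho(y)$ is smooth for $|y|<\rho$ by the Poisson formula. Its first $m$ components are $Qy$, and by the mean value property
$$\partial_\rho F^\rho(0)=\frac{\rho}{m|B_\rho|}\int_{B_\rho}\Delta F\neq0$$
for $\rho$ small. It thus has rank $m+1$ at $(0,\rho)$. Its image lies in $Z$, which contradicts the choice of $m$.
\end{proof}

We can now combine the lemmas. The covering argument at the end is modeled on the one that Topping \cite{T} used to bound diameter by mean curvature.

\begin{proof}[{\bf Proof of Theorem \ref{Structure}:}]
By translation, scaling and exhaustion, it suffices to prove that $\cH^d(Z\cap\overline{B_1})\le C$ when $\overline{B_1}\subset\Omega$. Take $\rho\in(1,3/2)$ with $\overline{B_\rho}\subset\Omega$, and $\Lambda$ with $\Lambda(\rho^2-1)>\max_{\partial B_\rho}u$. Replace $u$ by $\max\{u,\Lambda(|x|^2-1)\}$ in $B_\rho$, and by $\Lambda(|x|^2-1)$ outside $B_\rho$. The new function is nonnegative and $k$-convex on $\R^n$. Its zero set is $Z\cap\overline{B_1}$, which we rename $Z$ and may assume to be nonempty.

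By Sard's theorem we can choose $t_j\to0$ such that the sets
$$E_j=\{u_{1/j}+|x|^2/j\le t_j\}$$
are admissible and contain $Z$ in their interiors. For $j$ large, $E_j\subset\{u\le t_j\}\subset B_2$, and Lemma \ref{Upper} gives
\begin{equation}\label{Bounded}
\mu_i(E_j)\le C\quad\text{for }0\le i\le k-1.
\end{equation}
Let $m=n-d$, so that $1\le m\le k-1$. We claim that
\begin{equation}\label{Vanish}
\lim_{j\to\infty}\mu_i(E_j)=0\quad\text{for }0\le i<m.
\end{equation}
Suppose this fails for some $i$, and let $q=n-i\geq d+1$. Along a subsequence, Lemma \ref{Cycle} and \eqref{Bounded} provide $(q-1)$-cycles $S_j$ in $E_j$ of bounded mass, and forms $\omega_j$ as in \eqref{CycleBounds}, with $S_j(\omega_j)$ bounded below by a positive number. Along a further subsequence, $\omega_j$ converges uniformly on $B_2$ and $S_j$ converges to an integral cycle $S$. Then $S\neq0$ and $\spt S\subset Z$. By Lemma \ref{Disc} the set $Z$ contains a $q$-disc, contrary to the hypothesis. This proves \eqref{Vanish}.

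For $x\in Z$ define
$$\Theta_i(r)=r^{i-n}\mu_i(E_j,B_r(x)),\qquad\Phi(r)=\sum_{i<m}\Theta_i(r).$$
By Lemma \ref{Local} and scaling,
\begin{equation}\label{Gain}
\Phi(r)\le C_0\big(\Phi(5r)+\Theta_m(5r)\big)^{\frac n{n-1}}\quad\text{if }\Phi(5r)+\Theta_m(5r)\le1,
\end{equation}
where $C_0=C_0(n)$. Fix $\eps_0(n)\in(0,1/2)$ with $C_0(2\eps_0)^{n/(n-1)}\le\eps_0<|B_1|$.

Let $\delta>0$. By \eqref{Vanish} we can fix $j$ so that $\Phi(\delta)\le\eps_0$ for all $x\in Z$. If for some $x\in Z$ we had $\Theta_m(r)\le\eps_0$ for all $r\le\delta$, then \eqref{Gain} would give $\Phi(5^{-l}\delta)\le\eps_0$ for all $l\ge0$. However, $x$ is an interior point of $E_j$, so $\Phi(r)=|B_1|$ for $r$ small. Every $x\in Z$ thus has a radius $r_x\le\delta$ with
$$\mu_m(E_j,B_{r_x}(x))>\eps_0\,r_x^d.$$
By the Vitali covering lemma there are disjoint balls of this form, with radii $r_a$, whose fivefold dilates cover $Z$. Using \eqref{Bounded} we obtain
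$$\sum_ar_a^d\le\eps_0^{-1}\mu_m(E_j)\le C.$$
Since $\delta$ was arbitrary, $\cH^d(Z)\le C$.
\end{proof}

\end{document}
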